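\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\p}{\partial}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\df}{\stackrel{\rm def}{=}}

\begin{document}

\title[A direct energy method for the hydrostatic MHD-wave system]{A direct energy method for the hydrostatic MHD-wave system in Gevrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

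\keywords{hydrostatic MHD-wave system, Gevrey class, convexity, weighted energy}
\subjclass[2020]{76W05, 76D10, 35Q35}

\begin{abstract}
Li and Xu proved, by a boundary decomposition of the stream function, that the hydrostatic MHD-wave system is locally well-posed for convex data of Gevrey index at most $\frac76$. We give a short proof that uses no decomposition and no boundary corrector. It rests on one energy inequality, in which the vorticity carries an explicit weight that is small near the walls. The proof includes the construction of the solution and its uniqueness, and it works for every index up to $\frac54$.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\TT=\mathbb R/\mathbb Z$ and $\Omega=\TT\times(0,1)$. We are concerned with the hydrostatic MHD-wave system
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&(\p_t+u\p_x+v\p_y-\p_y^2)u+\p_xp=(f\p_x+g\p_y)f,\qquad \p_yp=0,\\
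&(\p_t^2+\p_t+u\p_x+v\p_y-\p_y^2)f=(f\p_x+g\p_y)u,\\
&(\p_t^2+\p_t+u\p_x+v\p_y-\p_y^2)g=(f\p_x+g\p_y)v,\\
&\p_xu+\p_yv=\p_xf+\p_yg=0,\\
&(u,v,\p_yf,g)|_{y=0,1}=0,\qquad (u,f,\p_tf)|_{t=0}=(u_0,f_0,f_1),
\end{aligned}
\right.
\end{equation}
for a velocity $(u,v)$, a magnetic field $(f,g)$ and a pressure $p$ on $\Omega$. As in \cite{LX}, the coefficient of $\p_t^2$ is normalized to $1$. Another positive value would only change the constants below.

System \eqref{mhd} is the formal limit of the MHD equations of damped wave type in a strip whose width tends to zero; the scaling can be found in \cite{LX}. Since $v$ and $g$ are primitives of $-\p_xu$ and $-\p_xf$, the nonlinearity loses a tangential derivative. Even without a magnetic field, this loss causes ill-posedness for general Sobolev data, as shown by Renardy \cite{Re}.

Convexity of $u$ is the classical remedy. For the hydrostatic Euler equations, the loss disappears if the vorticity is estimated with the weight $1/\p_y^2u$; see Grenier \cite{Gr} and Masmoudi--Wong \cite{MW}. With viscosity and no-slip walls, it returns through a boundary integral containing the pressure. G\'erard-Varet, Masmoudi and Vicol \cite{GMV} handled this integral with a boundary layer corrector and solved the hydrostatic Navier--Stokes equations in the Gevrey class $\frac98$. Finer decompositions, going back to \cite{GMM}, give the index $\frac32$; see G\'erard-Varet--Iyer--Maekawa \cite{GIM} for the linear problem and Wang--Wang \cite{WW} for the nonlinear one.

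For system \eqref{mhd}, Li and Xu \cite{LX} obtained the index $\frac76$ by the method of \cite{GMM,WW}. They split the stream function into a part with slip boundary conditions and three correctors at each wall, and they match the boundary values by a fixed point argument. Our purpose is to show that the solution can be estimated directly. We work in the same spaces.

\begin{definition}
Let $\rho>0$, $\sigma\ge1$ and $r\in\mathbb R$. A function $b$ on $\Omega$, smooth in $x$, belongs to $X_{\rho,\sigma,r}$ if
\begin{equation}\label{def:L}
\norm{b}_{X_{\rho,\sigma,r}}^2\df\sum_{m\ge0}L_m^2\norm{\p_x^mb}_{L^2(\Omega)}^2<+\infty,
\qquad L_m\df\frac{\rho^{m+1}(m+1)^r}{(m!)^\sigma}.
\end{equation}
\end{definition}

To state the compatibility conditions, we eliminate the pressure. Let
\[
\PP F\df F-\int_0^1F\,dy+\int_\Omega F\,dxdy
\]
be the orthogonal projection of $L^2(\Omega)$ onto the functions whose vertical mean does not depend on $x$. With $v=-\int_0^y\p_xu$ and $g=-\int_0^y\p_xf$, the equations for $u$ and $f$ read
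\begin{equation}\label{red}
\p_tu=\PP(\p_y^2u+N_1),\qquad (\p_t^2+\p_t-\p_y^2)f=N_2,
\end{equation}
where $(N_1,N_2)=(f\p_x+g\p_y)(f,u)-(u\p_x+v\p_y)(u,f)$. These equations and their first time derivatives express $u_k=\p_t^ku|_{t=0}$ $(k=1,2)$ and $f_k=\p_t^kf|_{t=0}$ $(k=2,3)$ in terms of the data. The compatibility conditions are
\begin{equation}\label{comp}
\p_x\int_0^1(u_0,f_0,f_1)\,dy=0,\qquad (u_k,\p_yf_k)|_{y=0,1}=0\quad(k=0,1,2).
\end{equation}

\begin{theorem}\label{thm:main}
Let $1\le\sigma\le\frac54$, $r\ge10$ and $\rho_0>0$. Suppose that
\begin{equation}\label{data}
\sum_{k=0}^5\norm{\p_y^ku_0}_{X_{2\rho_0,\sigma,r}}^2+\sum_{k=0}^4\norm{\p_y^kf_0}_{X_{2\rho_0,\sigma,r}}^2+\sum_{k=0}^3\norm{\p_y^kf_1}_{X_{2\rho_0,\sigma,r}}^2<+\infty,
\end{equation}
that $\inf_\Omega\p_y^2u_0>0$, and that \eqref{comp} holds. Put $\tilde\rho=\rho_0/3$. Then, for some $T>0$, system \eqref{mhd} has exactly one solution on $[0,T]$ with
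\begin{equation}\label{class}
\sup_{t\in[0,T]}\sum_{k=0}^2\norm{\p_t^k(u,\p_yu,f,\p_tf,\p_yf,\p_t\p_yf,\p_y^2f)}_{X_{\tilde\rho,\sigma,r}}^2<+\infty.
\end{equation}
This solution satisfies $\inf_{[0,T]\times\Omega}\p_y^2u>0$.
\end{theorem}

\begin{remark}
For $\sigma\le\frac76$ this is \cite[Theorem 1.2]{LX}, with the bound taken uniformly in time as in the \emph{a priori} estimate of that paper. The compatibility conditions are not listed there. Those in \eqref{comp} are the values at $t=0$ of identities satisfied by any solution in the class \eqref{class}, so they entail no loss of generality.
\end{remark}

\begin{remark}
The new ingredient is to multiply the $m$-th tangential derivative of the vorticity by a weight which near $y=0$ equals
\[
\min\{1,\ h+y^2/h\},\qquad h=(m+1)^{-1/2}.
\]
The weight is small on the walls, so the boundary integral becomes small. It differs from $1$ only in thin layers, so the cancellation due to convexity almost survives. Each of the two errors contains one extra derivative, which costs $m^\sigma$, and a factor $m^{-1/4}$. A decreasing Gevrey radius absorbs a factor $m$, whence the condition $\sigma\le\frac54$.
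\end{remark}

\begin{remark}
The factor $1/\p_y^2u$ comes from \cite{Gr,MW}. The decreasing radius and the use of time derivatives to preserve convexity follow \cite{GMV,LX}, and the energy for the wave equation is of the type used in \cite{LRX,LX}. Frequency-dependent weights for the vorticity occur in \cite{CLWZ,GMM}, where they are combined with boundary correctors. The weight of \cite{CLWZ} also degenerates at the walls.
\end{remark}

Section \ref{sec:pri} introduces a regularized system and states the \emph{a priori} estimate. Section \ref{sec:convex} deals with convexity, Section \ref{sec:lin} contains the weighted energy inequality, and Section \ref{sec:proof} completes the \emph{a priori} estimate. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\section{The \emph{a priori} estimate of Theorem \ref{thm:main}}\label{sec:pri}

We prove the estimate for a system in which $\p_x$ is replaced by a difference quotient, so that it also serves to construct the solution.

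\subsection{Notations and weighted norms}

We write $\norm{\cdot}$ for the $L^2$ norm and $\norm{\cdot}_{i,j}$ for the norm of $H^{i,j}=H^i_x(\TT;H^j_y(0,1))$. This space is an algebra when $i,j\ge1$. For an integer $M\ge6$ let
\[
D_Mb(x)\df\tfrac M2\big(b(x+\tfrac1M)-b(x-\tfrac1M)\big),\qquad\text{and let}\quad D_\infty\df\p_x .
\]
The operator $D=D_M$ is skew-symmetric, commutes with derivatives, and satisfies in $L^2(\TT)$
\begin{equation}\label{D}
\norm{Db}\le\min\{\norm{\p_xb},M\norm{b}\},\qquad
\Big|\int_\TT ab\,Db\,dx\Big|\le\tfrac12\norm{\p_xa}_{L^\infty}\norm{b}^2 .
\end{equation}
Indeed, for finite $M$ the integral is $\frac M2\int(a(x)-a(x+\frac1M))\,b(x)b(x+\frac1M)\,dx$. For $U=(u,f)$ define
\begin{gather*}
B_\pm(a,b)\df aDb\pm(\p_ya)\int_0^yDb,\\
N(U)\df\big(B_-(f,f)-B_-(u,u),\ B_+(f,u)-B_+(u,f)\big),
\end{gather*}
and let $Q$ be the symmetric bilinear map with $N(U)=\frac12Q(U,U)$. We write $N^M,Q^M$ when $M$ matters. Set $\PP(F,G)=(\PP F,G)$ and
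\[
\cL(w,z)\df\big(\p_tw-\PP\p_y^2w,\ (\p_t^2+\p_t-\p_y^2)z\big).
\]
Then \eqref{red} is the equation $\cL U=\PP N^\infty(U)$. The energy space $\cE^i_\tau$ consists of the pairs $W=(w,z)$ on $[0,\tau]\times\Omega$ such that
\begin{gather}
w\in C_tH^{i,1}\cap L^2_tH^{i,2}\cap H^1_tH^{i,0},\qquad z\in C_tH^{i,2}\cap C^1_tH^{i,1},\notag\\
(w,\p_yz)|_{y=0,1}=0,\qquad \p_x\int_0^1w\,dy=0.\label{side}
\end{gather}

For $\lambda\ge1$ put $h=\lambda^{-1/2}$, $\varphi(y)=\min\{y,1-y\}$ and
\[
\theta=\theta_\lambda(y)\df\min\big\{1,\ h+\varphi(y)^2/h\big\}.
\]
The weight is nondecreasing on $[0,\frac12]$ and symmetric about $\frac12$. Since $h+\varphi^2/h\ge2\varphi$,
\begin{equation}\label{theta}
\max\{h,2\varphi\}\le\theta\le1,\qquad\theta|_{y=0,1}=h,\qquad|\theta'|\le\theta/h,\qquad\int_0^1|\theta'|\,dy\le2 .
\end{equation}
Let $|b|_\lambda^2\df\norm{b}^2+\norm{\theta\p_yb}^2$. We measure solutions and source terms by
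\[
\left\{
\begin{aligned}
&e_\lambda(W)^2\df\norm{\theta\p_yw}^2+\lambda^{\frac12}\norm{z}_{0,1}^2+\lambda^{-\frac32}\norm{(\p_tz,\p_yz)}_{0,1}^2,\\
&d_\lambda(W)\df\norm{\theta\p_y^2w},\\
&n_\lambda(F,G)\df|F|_\lambda+\lambda^{-\frac14}|G|_\lambda .
\end{aligned}
\right.
\]
These quantities change by at most an absolute factor when $\lambda$ is multiplied by a number in $[\frac12,2]$; we use this without further mention. Under \eqref{side}, Poincar\'e's inequality and $\theta\ge h$ give
\begin{equation}\label{crude}
\begin{gathered}
\norm{w}_{0,1}\le C\lambda^{\frac12}e_\lambda(W),\qquad\norm{\p_y^2w}\le\lambda^{\frac12}d_\lambda(W),\\
\norm{z}_{0,2}+\norm{\p_tz}_{0,1}\le C\lambda^{\frac34}e_\lambda(W).
\end{gathered}
\end{equation}

\subsection{Statement of the \emph{a priori} estimate}

Let $U_k=(u_k,f_k)$ and $6\le M<\infty$. An \emph{approximate solution} on $[0,\tau]$ is a pair $U=(u,f)$ such that $U,\p_tU,\p_t^2U\in\cE^M_\tau$ and
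\begin{equation}\label{app}
\cL U=\PP\big(N^M(U)+S\big),\qquad\p_t^kU|_{t=0}=U_k\ \ (k\le2),\qquad\p_t^3f|_{t=0}=f_3 .
\end{equation}
Here the source
\[
S\df(N^\infty-N^M)(U_0)+t\,(Q^\infty-Q^M)(U_0,U_1)
\]
ensures that the regularization does not alter the compatibility conditions.

Multi-indices $\alpha=(\alpha_1,\alpha_2)$ always range over $0\le\alpha_1\le2$, $0\le\alpha_2\le M$, and $\p^\alpha=\p_t^{\alpha_1}\p_x^{\alpha_2}$. Given $\beta\ge1$, we take $L_m$ as in \eqref{def:L} with
\[
\rho=\rho(t)=\rho_0\exp(-\beta t),\qquad0\le t\le\beta^{-1}.
\]
Thus $\rho_0\exp(-1)\le\rho\le\rho_0$ and $\frac d{dt}L_m=-\beta(m+1)L_m$. Define
\begin{gather*}
\xi_m^2\df L_m^2\sum_{|\alpha|=m}e_{m+1}(\p^\alpha U)^2,\qquad
\zeta_m^2\df L_m^2\sum_{|\alpha|=m}d_{m+1}(\p^\alpha U)^2,\\
\cX\df\sum_m\xi_m^2,\qquad\cY\df\sum_m(m+1)\xi_m^2,\qquad\cZ\df\sum_m\zeta_m^2 .
\end{gather*}
All these sums are finite, because $\xi_m=\zeta_m=0$ for $m>M+2$.

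Put $\ell_j=\rho^j/(j!)^\sigma$. There is a constant $A_0$, independent of $M$, $\beta$ and $t\le\beta^{-1}$, such that
\begin{equation}\label{A0}
\cX(0)+\sum_{j\ge0}\ell_j(0)\norm{\p_x^jU_0}_{1,2}+\sum_\alpha L_{|\alpha|}^2\norm{\p^\alpha S}_{0,1}^2\le A_0 .
\end{equation}
To see this, let $\cG^k$, $k\ge1$, be the space of functions $b$ with $\sum_js^j(j!)^{-\sigma}\norm{\p_x^jb}_{1,k}<\infty$ for all $0<s<2\rho_0$. It is an algebra by the Leibniz rule. The operators $\PP$, $\int_0^y$, $\p_x$ and $D_M$ are continuous on it, uniformly in $M$. By \eqref{data} we have $u_0\in\cG^5$, $f_0\in\cG^4$ and $f_1\in\cG^3$. Hence $u_1\in\cG^3$, $f_2\in\cG^2$, $u_2,f_3\in\cG^1$, and both coefficients of $S$ are bounded in $\cG^1$. This gives \eqref{A0}, since powers of $m$ are absorbed by taking $s>\rho_0$.

Fix $\delta\in(0,\frac12)$ with $2\delta\le\p_y^2u_0\le(2\delta)^{-1}$, and let $A\df2\delta^{-2}A_0+1$.

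\begin{theorem}[\emph{A priori} estimate]\label{thm:pri}
For data as in Theorem \ref{thm:main}, there are $\beta\ge1$ and $0<T\le\beta^{-1}$, independent of $M$, with the following property. If $\tau\le T$ and an approximate solution satisfies
\begin{equation}\label{boot}
\cX(t)+\int_0^t\cZ\,ds\le2A\qquad(0\le t\le\tau),
\end{equation}
then \eqref{boot} holds with $A$ in place of $2A$, and $\delta\le\p_y^2u\le\delta^{-1}$ on $[0,\tau]\times\Omega$.
\end{theorem}

From now on $C$ may depend on $\sigma,r,\rho_0,\delta$ and the data. Any further dependence is shown by subscripts. In particular, $C$ and $C_A$ do not depend on $M$, $\beta$ or $\lambda$.

\section{Upper and lower bounds for $\p_y^2u$}\label{sec:convex}

In this section $U$ is an approximate solution satisfying \eqref{boot}, with $\tau\le\beta^{-1}$. Convexity will follow from continuity in time.

\begin{proposition}\label{prop:convex}
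On $[0,\tau]$ we have
\[
\norm{U}_{3,2}+\norm{u}_{2,3}+\norm{\p_tu}_{1,2}\le C_A,\qquad
\norm{\p_y^2u(t)-\p_y^2u_0}_{L^\infty}\le C_At^{\frac12}.
\]
\end{proposition}

We first bound the derivatives of low order, which will be needed again in Section \ref{sec:proof}. Set
\[
a_j\df\sum_{|\gamma|=j}\norm{\p^\gamma U}_{2,1},\qquad b_j\df\norm{\p_x^jU}_{1,2},\qquad c_j\df\sum_{|\gamma|=j}\norm{\p^\gamma U}_{1,2}.
\]

\begin{lemma}\label{lem:low}
With all sums taken over $0\le j\le\frac M2+1$,
\[
\sum\ell_ja_j\le C\cX^{\frac12},\qquad\sum\ell_j(jc_j+c_{j+1})\le C(\cX+\cZ)^{\frac12},\qquad\sum\ell_jb_j\le C_A .
\]
\end{lemma}

\begin{proof}
Since $j+2\le M$, every derivative involved occurs in $\cX$ and $\cZ$. For $i=0,1,2$ we have $\ell_j\le C(j+1)^{2\sigma-r}L_{j+i}\le C(j+1)^{-7}L_{j+i}$. Therefore \eqref{crude} gives
\[
\ell_ja_j\le\frac{C}{(j+1)^5}\sum_{i=0}^2\xi_{j+i},\qquad
\ell_j(jc_j+c_{j+1})\le\frac{C}{(j+1)^5}\sum_{i=0}^2(\xi_{j+i}+\zeta_{j+i}),
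\]
and the first two bounds follow. Next, $b_j(t)\le b_j(0)+\int_0^tc_{j+1}\,ds$, and $\ell_j$ is nonincreasing in time. So the third bound follows from the second, \eqref{A0} and \eqref{boot}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
The lemma bounds $\norm{U}_{3,2}\le C(b_0+b_1+b_2)$ and $\norm{\p_tu}_{1,2}\le\norm{u_1}_{1,2}+\int_0^tc_2\,ds$. Since $\p_y\PP=\p_y$, equation \eqref{app} gives $\p_y^3u=\p_y(\p_tu-N_1(U)-S_1)$, where the subscript denotes the first component. Hence
\[
\norm{\p_y^3u}_{2,0}\le a_1+C\norm{U}_{3,2}^2+C\le C_A .
\]
Finally, $b=\p_y^2(u(t)-u_0)$ satisfies $\norm{b}_{1,0}\le C_At$ and $\norm{b}_{1,1}\le C_A$. We conclude by the inequality
\begin{equation}\label{interp}
\norm{b}_{L^\infty}^2\le C\norm{b}_{1,0}\norm{b}_{1,1}.\qedhere
\end{equation}
\end{proof}

\section{Estimate on the linearized system}\label{sec:lin}

Here $\lambda\ge1$ is arbitrary, $M=\infty$ is allowed, and no Gevrey norm appears. Let $U=(u,f)$ be any pair on $[0,\tau]\times\Omega$ with
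\begin{equation}\label{back}
\delta\le\p_y^2u\le\delta^{-1},\qquad\norm{U}_{3,2}+\norm{u}_{2,3}+\norm{\p_tu}_{1,2}\le K .
\end{equation}
The energy of $W=(w,z)$ is
\[
E_\lambda(W)\df\int_\Omega\frac{\theta^2(\p_yw)^2}{\p_y^2u}\,dxdy+\lambda^{\frac12}\norm{z}_{0,1}^2+\lambda^{-\frac32}\norm{(\p_tz,\p_yz)}_{0,1}^2 .
\]
It satisfies $\delta e_\lambda^2\le E_\lambda\le\delta^{-1}e_\lambda^2$.

\begin{proposition}\label{prop:lin}
Assume \eqref{back}. Let $W,DW\in\cE^0_\tau$ and $R\in L^2_tH^{0,1}$ satisfy
\[
\cL W=\PP\big(Q(U,W)+R\big).
\]
Then $E_\lambda(W)$ is absolutely continuous, and for every $\kappa>0$
\[
\frac d{dt}E_\lambda(W)+\delta d_\lambda(W)^2\le C_{K,\kappa}\lambda e_\lambda(W)^2+\lambda^{-\frac32}e_\lambda(DW)^2+\kappa\lambda^{-1}n_\lambda(R)^2 .
\]
\end{proposition}

We prepare the proof with three lemmas, on the weight, on products and on the velocity equation. Throughout the section we abbreviate
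\[
e=e_\lambda(W),\qquad\tilde e=e_\lambda(DW),\qquad d=d_\lambda(W),\qquad\Gamma=\big(\lambda e^2+\lambda^{\frac12}ed\big)^{\frac12}.
\]

\begin{lemma}\label{lem:weight}
Let $b\in H^1(0,1)$. With all norms taken in $y$ only,
\begin{gather}
\Big\Vert b-\int_0^1b\,dy\Big\Vert\le\norm{\theta b'},\label{hardy}\\
\norm{\theta b}_{L^\infty}+h^{\frac12}\norm{b}_{L^\infty}+h^{-\frac12}\int_{\{\theta<1\}}|b|\,dy\le C|b|_\lambda .\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
Hardy's inequality on each half of $(0,1)$ gives $\norm{b-b(\frac12)}\le2\norm{\varphi b'}\le\norm{\theta b'}$. This implies \eqref{hardy}, and also $|b(\frac12)|\le2|b|_\lambda$.

By symmetry it suffices to prove \eqref{sup} on $[0,\frac12]$. There $\theta$ is nondecreasing, so
\[
\theta(y)|b(y)|\le|b(\tfrac12)|+\int_y^{1/2}\theta|b'|\le3|b|_\lambda .
\]
Let $y_*=\sqrt{h(1-h)}\le h^{1/2}$. On $[y_*,\frac12]$ we have $\theta=1$, and thus $|b|\le3|b|_\lambda$. On $[0,y_*]$ we have $\theta=(h^2+y^2)/h$, and the Cauchy--Schwarz inequality gives
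\[
\int_0^{y_*}(h+y)|b'|\,dy\le\Big(\int_0^\infty\frac{2h^2\,dy}{h^2+y^2}\Big)^{\frac12}\norm{\theta b'}=(\pi h)^{\frac12}\norm{\theta b'}.
\]
The other two terms of \eqref{sup} are now bounded by means of
\[
\sup_{[0,y_*]}|b|\le|b(y_*)|+\int_0^{y_*}|b'|\,dy,\qquad
\int_0^{y_*}|b|\,dy\le y_*|b(y_*)|+\int_0^{y_*}y|b'|\,dy.\qedhere
\]
\end{proof}

By \eqref{side}, the mean $\bar w=\int_0^1w\,dy$ depends only on $t$, and so $\int_0^1Dw\,dy=0$. Thus \eqref{hardy} yields
\begin{equation}\label{vel}
|w-\bar w|_\lambda\le2e,\qquad|Dw|_\lambda\le2\tilde e .
\end{equation}
For this reason no separate estimate of the velocity is required.

\begin{lemma}\label{lem:prod}
For $V=(V_1,V_2)$ let $Q'(V,W)\df Q(V,W)+(B_-(V_1,w),0)$. Then
\begin{align}
n_\lambda(Q(V,W))&\le C\norm{V}_{1,2}\,\tilde e+C\norm{V}_{2,1}(\lambda e+d),\label{Q}\\
n_\lambda(Q'(V,W))&\le C\lambda^{-\frac14}\norm{V}_{1,2}\,\tilde e+C\norm{V}_{2,1}(\lambda e+d).\label{Q'}
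\end{align}
\end{lemma}

\begin{proof}
From $\norm{\theta b\,\p_ya}\le\norm{\p_ya}_{L^\infty_xL^2_y}\norm{\theta b}_{L^2_xL^\infty_y}$ and \eqref{sup} we get $|ab|_\lambda\le C\norm{a}_{1,1}|b|_\lambda$. Since $|\int_0^yb\,|_\lambda\le2\norm{b}$, it follows that
\[
|B_\pm(a,b)|_\lambda\le C\norm{a}_{1,2}|Db|_\lambda,\qquad
|B_\pm(b,a)|_\lambda\le C\norm{a}_{2,1}\big(|b|_\lambda+|\p_yb|_\lambda\big).
\]
The components of $Q(V,W)$ are
\begin{align*}
Q_1&=-B_-(V_1,w)+B_-(V_2,z)-B_-(w,V_1)+B_-(z,V_2),\\
Q_2&=B_+(V_2,w)-B_+(V_1,z)-B_+(w,V_2)+B_+(z,V_1).
\end{align*}
By \eqref{vel}, \eqref{crude} and the definition of $e_\lambda$,
\[
|Dw|_\lambda\le2\tilde e,\qquad|Dz|_\lambda\le\lambda^{-\frac14}\tilde e,\qquad
|(w,z)|_\lambda+|\p_y(w,z)|_\lambda\le C(\lambda e+d).
\]
This proves \eqref{Q}. Only the first terms of $Q_1$ and $Q_2$ contain $Dw$. The former is absent from $Q'$, and the latter carries the factor $\lambda^{-1/4}$ in $n_\lambda$. This proves \eqref{Q'}.
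\end{proof}

The next lemma takes the place of the boundary decomposition.

\begin{lemma}\label{lem:key}
Assume \eqref{back} and $W,DW\in\cE^0_\tau$. If
\[
\p_tw=\PP\big(\p_y^2w-B_-(u,w)+F\big)
\]
with $F\in L^2_tH^{0,1}$, then
\begin{equation}\label{key}
\frac12\frac d{dt}\int_\Omega\frac{\theta^2(\p_yw)^2}{\p_y^2u}+\delta d^2\le C_K\Gamma\big(\Gamma+d+h^{\frac32}\tilde e+h|F|_\lambda\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=\p_yw$, $\psi=\int_0^yDw$ and $\mu=1/\p_y^2u$. Then $\psi|_{y=0,1}=0$, and by \eqref{back}
\begin{equation}\label{mu}
\norm{(\p_t\mu,\p_y\mu)}_{L^\infty_xL^2_y}+\norm{\p_x(\mu u)}_{L^\infty}\le C_K .
\end{equation}
Let $P=\norm{\theta\omega}_{L^2_xL^\infty_y}$. By \eqref{theta},
\[
P^2\le\norm{\theta\omega}^2+2\norm{\theta\omega}\,\norm{\p_y(\theta\omega)}\le e^2+2e(d+e/h).
\]
Consequently
\begin{equation}\label{Gamma}
e\le h\Gamma,\qquad h^{-1}ed\le\Gamma^2,\qquad P\le2h^{\frac12}\Gamma .
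\end{equation}

Write the equation as
\[
\p_tw-\p_y^2w=\Phi\df F-q-uDw+(\p_yu)\psi,
\]
where $q(t,x)$ is $\int_0^1(\p_y^2w-B_-(u,w)+F)\,dy$ minus its mean in $x$. We have
\[
\p_y\Phi=\p_yF-uD\omega+(\p_y^2u)\psi,\qquad\Phi|_{y=0,1}=(F-q)|_{y=0,1}.
\]
Multiply the equation by $-\p_y(\mu\theta^2\omega)$, and integrate by parts in $y$ in the terms containing $\p_tw$ and $\Phi$. Since $w=0$ and $\theta=h$ on the walls,
\begin{equation}\label{id}
\frac12\frac d{dt}\int_\Omega\mu\theta^2\omega^2+\int_\Omega\mu\theta^2(\p_y\omega)^2=I_1+I_2+I_3,
\end{equation}
where
\[
\left\{
\begin{aligned}
I_1&=\int_\Omega\Big(\tfrac12(\p_t\mu)\theta^2\omega^2-\p_y(\mu\theta^2)\,\omega\p_y\omega-\mu u\theta^2\omega D\omega+\mu\theta^2\omega\p_yF\Big),\\
I_2&=\int_\Omega\theta^2\psi\omega,\\
I_3&=h\int_\TT\big[(q-F)\mu\theta\omega\big]_{y=0}^{y=1}\,dx .
\end{aligned}
\right.
\]
The multiplier lies in $L^2_tL^2$ by \eqref{mu}. The formula used for the term $\p_tw$ follows, in time-integrated form, by mollifying $w$ in time. Indeed, by \eqref{mu} each of its terms is continuous for the norm of $C_tH^{0,1}\cap L^2_tH^{0,2}\cap H^1_tL^2$.

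\smallskip
\noindent\underline{\it The $I_1$ bound}. By \eqref{mu}, \eqref{theta} and \eqref{D},
\[
|I_1|\le C_K\big(eP+Pd+h^{-1}ed+e^2+e|F|_\lambda\big).
\]

\noindent\underline{\it The $I_2$ bound}. Writing $\omega=\p_y(w-\bar w)$ and integrating by parts, we find
\[
I_2=-\int_\Omega\theta^2(w-\bar w)D(w-\bar w)-2\int_\Omega\theta'\psi\,\theta(w-\bar w).
\]
The first integral vanishes because $D$ is skew-symmetric and $\theta$ does not depend on $x$. The second is supported in the two layers where $\theta<1$. As $\psi$ vanishes on both walls, $|\psi|\le\int_{\{\theta<1\}}|Dw|\,dy$ in these layers. Hence \eqref{theta}, \eqref{sup} and \eqref{vel} give
\[
|I_2|\le4\int_\TT\Big(\int_{\{\theta<1\}}|Dw|\,dy\Big)\norm{\theta(w-\bar w)}_{L^\infty_y}\,dx\le Ch^{\frac12}\tilde e\,e .
\]

\noindent\underline{\it The $I_3$ bound}. We have $\int_0^1\p_y^2w\,dy=h^{-1}[\theta\omega]_{y=0}^{y=1}$, and $\norm{B_-(u,w)}\le C_K\tilde e$ by \eqref{vel}. Thus
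\[
\norm{q}_{L^2_x}\le2h^{-1}P+C_K\tilde e+\norm{F}.
\]
Moreover $\norm{F}_{L^2_xL^\infty_y}\le Ch^{-1/2}|F|_\lambda$ by \eqref{sup}. Therefore
\[
|I_3|\le C_K\big(P^2+hP\tilde e+h^{\frac12}P|F|_\lambda\big).
\]

By \eqref{Gamma}, each of the three bounds is at most the right-hand side of \eqref{key}. Since $\mu\ge\delta$, the lemma follows from \eqref{id}.
\end{proof}

\begin{proof}[Completing the proof of Proposition \ref{prop:lin}]
Let $(F,G)=Q'(U,W)+R$. Then $w$ satisfies the equation of Lemma \ref{lem:key}, and $(\p_t^2+\p_t-\p_y^2)z=G$. The energy identity in $H^{0,1}$ for this Neumann problem, obtained by expanding in $\cos(k\pi y)$, reads
\[
\frac12\frac d{dt}\norm{(\p_tz,\p_yz)}_{0,1}^2+\norm{\p_tz}_{0,1}^2=(G,\p_tz)_{H^{0,1}}.
\]
Now $\norm{z}_{0,1}\le\lambda^{-1/4}e$, $\norm{\p_tz}_{0,1}\le\lambda^{3/4}e$ and $\norm{G}_{0,1}\le\lambda^{1/2}|G|_\lambda$. Hence
\[
\frac12\frac d{dt}\Big(\lambda^{\frac12}\norm{z}_{0,1}^2+\lambda^{-\frac32}\norm{(\p_tz,\p_yz)}_{0,1}^2\Big)\le\lambda e^2+\lambda^{-\frac14}|G|_\lambda\,e\le\Gamma^2+h\Gamma n_\lambda(F,G).
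\]
By \eqref{Q'} we have $h\,n_\lambda(F,G)\le h\,n_\lambda(R)+C_K(h^{3/2}\tilde e+\Gamma+d)$. Adding \eqref{key} and using Young's inequality, we obtain
\begin{align*}
\frac d{dt}E_\lambda(W)+2\delta d^2&\le C_K\Gamma\big(\Gamma+d+h^{\frac32}\tilde e+h\,n_\lambda(R)\big)\\
&\le C_{K,\kappa}\Gamma^2+\tfrac\delta2d^2+h^3\tilde e^2+\kappa h^2n_\lambda(R)^2 .
\end{align*}
It remains to note that $C_{K,\kappa}\Gamma^2\le C'_{K,\kappa}\lambda e^2+\frac\delta2d^2$ and $h^2=\lambda^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:pri}}\label{sec:proof}

Let $U$ be an approximate solution satisfying \eqref{boot}, with $\tau\le\beta^{-1}$. Differentiating \eqref{app} gives
\begin{equation}\label{diff}
\cL\p^\alpha U=\PP\big(Q(U,\p^\alpha U)+R_\alpha\big),\qquad R_\alpha\df\p^\alpha\big(N(U)+S\big)-Q(U,\p^\alpha U).
\end{equation}
We write $m=|\alpha|$ and shall apply Proposition \ref{prop:lin} with $\lambda=m+1$. Its last two terms are summed as follows.

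\begin{lemma}\label{lem:sum}
On $[0,\tau]$ we have
\begin{align}
\sum_\alpha(m+1)^{-\frac32}L_m^2\,e_{m+1}(D\p^\alpha U)^2&\le C\cY,\label{sum1}\\
\sum_\alpha(m+1)^{-1}L_m^2\,n_{m+1}(R_\alpha)^2&\le C_A(1+\cY+\cZ).\label{sum2}
\end{align}
\end{lemma}

\begin{proof}
Put $\bar\xi_m=\xi_m+\xi_{m+1}$. We claim that
\begin{equation}\label{shift}
L_m\,e_{m+1}(D\p^\alpha U)\le C(m+1)^\sigma\bar\xi_m .
\end{equation}
If $\alpha_2<M$, bound $D$ by $\p_x$ as in \eqref{D} and use $L_m\le C(m+1)^\sigma L_{m+1}$. If $\alpha_2=M$, bound $D$ by $M\le m$. This proves \eqref{shift}, and \eqref{sum1} follows because $2\sigma-\frac32\le1$.

In \eqref{sum2}, the terms $\p^\alpha S$ contribute at most $C$ by \eqref{A0}. The term $R_0-S=-N(U)$ contributes at most $C_A$ by Proposition \ref{prop:convex}. For $\alpha\ne0$,
\[
R_\alpha-\p^\alpha S=\frac12\sum_{\gamma\le\alpha,\ \gamma\ne0,\alpha}\binom\alpha\gamma Q(\p^\gamma U,\p^{\alpha-\gamma}U).
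\]
As $Q$ is symmetric, it suffices to estimate the terms with $1\le j\le m/2$, where $j=|\gamma|$. In this range $\binom mj\ge m$, so
\begin{equation}\label{weights}
\binom mjL_m=\binom mj^{1-\sigma}\Big(\frac{m+1}{m-j+1}\Big)^r\ell_jL_{m-j}\le2^rm^{1-\sigma}\ell_jL_{m-j}.
\end{equation}
We always have $\binom\alpha\gamma\le\binom mj$. If $\gamma_1\ge1$, then also $\binom\alpha\gamma\le\frac{\alpha_1}{\gamma_1}\binom{m-1}{j-1}\le\frac{2j}m\binom mj$. Hence
\[
\sum_{|\gamma|=j}\binom\alpha\gamma\norm{\p^\gamma U}_{1,2}\le\binom mj\Big(b_j+\frac{2j}mc_j\Big),\qquad
\sum_{|\gamma|=j}\binom\alpha\gamma\norm{\p^\gamma U}_{2,1}\le\binom mja_j .
\]
Apply \eqref{Q} with $V=\p^\gamma U$ and $W=\p^{\alpha-\gamma}U$, noting that $m+1\le2(m-j+1)$. Together with \eqref{shift} and \eqref{weights}, this gives
\[
L_m\,n_{m+1}(R_\alpha-\p^\alpha S)\le C\sum_{1\le j\le m/2}\ell_j\Big(m(a_j+b_j)\bar\xi_{m-j}+jc_j\bar\xi_{m-j}+a_j\zeta_{m-j}\Big).
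\]
Here $j\le\frac M2+1$, so Lemma \ref{lem:low} applies. Divide by $(m+1)^{1/2}$, square, and sum over $\alpha$; there are at most three multi-indices for each $m$. By Young's convolution inequality, the result is at most
\[
C_A\cY+C(\cX+\cZ)\cX+C\cX\cZ .
\]
Since $\cX\le2A$, this proves \eqref{sum2}.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:pri}]
By Proposition \ref{prop:convex} there is $T_A>0$, independent of $M$ and $\beta$, such that $|\p_y^2u-\p_y^2u_0|\le\delta$ as long as $t\le T_A$. Take $T=\min\{T_A,\beta^{-1}\}$. For $\tau\le T$, condition \eqref{back} then holds with $K=C_A$.

Apply Proposition \ref{prop:lin} to \eqref{diff}, multiply by $L_m^2$, and sum over $\alpha$. By Lemma \ref{lem:sum},
\[
\frac d{dt}\sum_\alpha L_m^2E_{m+1}(\p^\alpha U)+2\beta\delta\cY+\delta\cZ\le C_{A,\kappa}\cY+\kappa C_A(1+\cY+\cZ).
\]
Choose first $\kappa$ with $\kappa C_A\le\delta/2$, and then $\beta\ge1$ with $2\beta\delta\ge C_{A,\kappa}+\delta/2$. Integration in time gives
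\[
\delta\cX(t)+\frac\delta2\int_0^t\cZ\,ds\le\delta^{-1}A_0+\frac\delta2=\frac\delta2A,
\]
which is the required improvement of \eqref{boot}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We shall use the following observation twice. If $\p_y^2w=F+q$ with $q$ independent of $y$, then
\begin{equation}\label{ell}
\norm{\p_y^2w}_{i,0}\le C\norm{(w,F)}_{i,0}\qquad(i\ge0).
\end{equation}
Indeed, $q=\int_0^1(\chi''w-\chi F)\,dy$ for any fixed $\chi\in C_c^\infty(0,1)$ with integral $1$.

\subsection{The approximate solutions}

Fix $M<\infty$. On $\PP L^2(\Omega)$, the closed form $\norm{\p_yw}^2$ with Dirichlet conditions defines a nonnegative self-adjoint operator, which commutes with translations in $x$. By \eqref{ell}, this operator is $-\PP\p_y^2$ and its graph norm is equivalent to $\norm{\cdot}_{0,2}$. So the linear problem $\cL W=\PP(F,G)$ is solved by the spectral theorem for $w$ and by cosine series for $z$. Precisely, let $\tau\le1$ and
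\[
(w,z,\p_tz)|_{t=0}\in H^{M,1}\times H^{M,2}\times H^{M,1},\qquad(F,G)\in L^2_tH^{M,0}\times L^1_tH^{M,1},
\]
with \eqref{side} at $t=0$. Then there is a unique solution in $\cE^M_\tau$, and it is bounded by these norms uniformly in $\tau$.

We take $W=\p_t^2U$ as the unknown and solve
\begin{equation}\label{fix}
\cL W=\PP\big(Q(U,W)+Q(\p_tU,\p_tU)\big),\qquad U=U_0+tU_1+\int_0^t(t-s)W(s)\,ds,
\end{equation}
with initial values $(u_2,f_2,f_3)$. Since $D_M$ is bounded,
\[
\norm{Q(V,W)}_{M,j}\le C_M\norm{V}_{M,2}\norm{W}_{M,j+1}\qquad(j=0,1).
\]
The norm of the source in $L^2_tH^{M,0}\times L^1_tH^{M,1}$ is therefore at most
\[
C_M\tau^{\frac12}\big(\norm{(U_0,U_1)}_{M,2}+\norm{W}_{\cE^M_\tau}\big)^2,
\]
and bilinearity gives the corresponding Lipschitz bound. The contraction principle yields a solution of \eqref{fix}, on an interval whose length depends only on $M$ and on a bound for the initial value of
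\begin{equation}\label{state}
\norm{(U,\p_tU,\p_t^2f)}_{M,2}+\norm{(\p_t^2u,\p_t^3f)}_{M,1}.
\end{equation}

Equation \eqref{fix} says that $\p_t^2(\cL U-\PP N^M(U))=0$. Integrating twice and using the definitions of $u_1,u_2,f_2,f_3$, we obtain \eqref{app}. By \eqref{comp}, $U$ and $\p_tU$ satisfy \eqref{side}, so $U$ is an approximate solution.

The function $\cX(t)+\int_0^t\cZ\,ds$ is continuous and starts below $A$. By Theorem \ref{thm:pri} it remains at most $A$ as long as the solution exists and $t\le T$. By \eqref{crude} and integration in time, this bounds \eqref{state}. The construction can thus be restarted with a uniform time step, and we obtain an approximate solution $U^M$ on all of $[0,T]$.

\subsection{Existence}

For each $i$, the sequence $(U^M)_{M\ge i}$ is bounded in $H^2_tH^{i,2}$, by Theorem \ref{thm:pri} and \eqref{crude}. The embedding $H^{i+1,2}\subset H^{i,1}$ is compact. Hence a subsequence converges to some $U=(u,f)$, weakly in $H^2_tH^{i,2}$ and strongly in $C_tH^{i,1}$, for every $i$. Since $\norm{(D_M-\p_x)b}\le M^{-1}\norm{\p_x^2b}$, we have $S\to0$ and $N^M(U^M)\to N^\infty(U)$ in $C_tL^2$. So $U$ satisfies \eqref{red}, \eqref{side}, the initial conditions, and $\delta\le\p_y^2u\le\delta^{-1}$.

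From $\cX\le A$ and \eqref{crude} we also get, for $k\le2$, $i\ge0$ and almost every $t$,
\[
\norm{\p_t^k\p_x^i(u,\p_yu,f,\p_tf,\p_yf,\p_t\p_yf,\p_y^2f)}\le C\,((i+2)!)^\sigma\rho_0^{-i}\exp(i).
\]
By \eqref{red} and its time derivative, $\p_t^2u$, $\p_t^2f$ and $\p_t^3f$ belong to $C_tL^2$. So this bound holds for every $t$, by weak lower semicontinuity. It implies \eqref{class} with $\tilde\rho=\rho_0/3$.

It remains to recover the other unknowns. Put $v=-\int_0^y\p_xu$ and $g=-\int_0^y\p_xf$; then $v|_{y=0,1}=0$ by \eqref{side}. The function $(1-\PP)(\p_y^2u+N_1)$ is independent of $y$ and has zero mean in $x$, so it equals $\p_xp$ for a periodic $p(t,x)$. Since $N_2=\p_y(gu-vf)$, applying $-\p_x\int_0^y$ to the equation for $f$ gives
\[
(\p_t^2+\p_t-\p_y^2)g=\p_x(vf-gu).
\]
This is the equation for $g$ in \eqref{mhd}. At $y=1$ its right-hand side vanishes, and so does $\p_y^2g=-\p_x\p_yf$. Thus $(\p_t^2+\p_t)g|_{y=1}=0$, with zero initial data by \eqref{comp}. Hence $g|_{y=1}=0$, and \eqref{mhd} is solved.

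\subsection{Uniqueness}

Consider any solution of \eqref{mhd} in the class \eqref{class}. Then $N_1$ and $\p_tN_1$ are bounded in every $H^{i,0}$. By \eqref{ell}, applied to the velocity equation and to its time derivative, so are $\p_y^2u$ and $\p_t\p_y^2u$. The same then holds for $\p_y^3u=\p_y(\p_tu-N_1)$. Consequently the solution lies in every $\cE^i_T$ and satisfies the second bound in \eqref{back} for some $K$. By \eqref{interp}, $\p_y^2u$ is continuous in time with values in $L^\infty$.

Let $U$ be the solution constructed above, let $\tilde U$ be another one, and put $W=(w,z)=\tilde U-U$. Suppose that $W$ and $\p_tz$ vanish at some $t_0<T$, as they do at $t_0=0$. It suffices to show that $W$ vanishes for a short time after $t_0$. We have
\[
\cL W=\PP Q^\infty\big(\tfrac12(U+\tilde U),W\big).
\]
For $t$ near $t_0$, the pair $\frac12(U+\tilde U)$ satisfies \eqref{back} with $\delta/2$ in place of $\delta$. So Proposition \ref{prop:lin} applies with this background, with $R=0$, and with any $\lambda\ge1$.

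By \eqref{class} and $\sigma\le\frac54$, there is $C_1\ge1$ such that $e_\lambda(\p_x^iW)^2\le\lambda^{1/2}C_1^{2i}\,i^{5i/2}$ for all $i\ge1$. Choose $\lambda=(2C_1)^{4/5}\,i$. Splitting the frequencies in $x$ at $\lambda^{5/4}$, we find
\[
\lambda^{-\frac32}e_\lambda(\p_xW)^2\le\lambda e_\lambda(W)^2+\lambda^{1-\frac{5i}2}e_\lambda(\p_x^iW)^2\le\lambda e_\lambda(W)^2+\lambda^{\frac32}4^{-i}.
\]
Therefore $\frac d{dt}E_\lambda(W)\le C_K\lambda E_\lambda(W)+\lambda^{3/2}4^{-i}$. Gronwall's inequality and \eqref{crude} give
\[
\norm{W(t)}^2\le C\lambda^3\,4^{-i}\exp\big(C_K\lambda(t-t_0)\big).
\]
If $C_K(2C_1)^{4/5}(t-t_0)\le1$, the right-hand side tends to $0$ as $i\to\infty$. Hence $W=0$ for a short time after $t_0$, and Theorem \ref{thm:main} is proved.\qed

\end{document}
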